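\documentclass[onecolumn,fleqn,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}
\def\pom{{I\!\!P}}
\newcommand{\xp}{x_{\pom}}

\begin{document}

\title{Heavy quark production in $\gamma\pom$ interactions with a nucleus at arbitrary coherence length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent diffractive photoproduction of heavy quarks on a large nucleus is calculated at leading twist and lowest order without the shockwave approximation. We sum all powers of $\xp m_NL$, where $L$ is the path length in the nucleus, and all rescatterings. For any density profile and a broad class of dipole cross sections, we prove that the amplitude is the shockwave amplitude times the Fourier transform of a probability distribution. The shockwave result is therefore an upper bound at every point of phase space. For a quadratic dipole cross section we obtain the diffractive gluon amplitude as a single integral. The integral over $\xp$ converges without a cut, and at high energy the total cross section takes a Bethe--Heitler form. It contains an effective cut $x_c=c_0/(m_NL)$, and for uniform matter we prove that $2.1<c_0<4$.
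\end{abstract}
\maketitle

\section{Introduction}

The partonic content of the Pomeron ($\pom$) has been measured only for a proton target. There it is encoded in diffractive parton distributions, which obey a factorization theorem \cite{collins}. A nucleus adds two effects. The diffractive system rescatters on its way out, and the waves produced at different depths have different phases. These phases are controlled by the coherence length $1/(\xp m_N)$, where $m_N$ is the nucleon mass and $\xp$ is the momentum fraction of the Pomeron. In lead this length equals the nuclear diameter already at $\xp\approx0.015$.

Heavy quark photoproduction in ultraperipheral collisions gives direct access to the gluons of the Pomeron. Gon\c{c}alves and Machado \cite{GM} calculated it for $pp$ and $pPb$ collisions in the resolved Pomeron model and found cross sections much larger than those for exclusive pairs in the dipole model. They left the nuclear target open, because neither the Pomeron flux of a nucleus nor its gluon distribution was constrained by data.

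Two approaches have since been applied to this case. Guzey, Innocenti, Sta\'sto and Strikman \cite{GISS} combine a hard cross section beyond leading order with the nuclear distributions of Ref.~\cite{FGS}. They keep the longitudinal phase, but the diffractive state is absorbed with a model cross section and makes no transitions to other states. Caucal {\it et al.} \cite{CGILS,CGLS} instead calculate the gluon distribution from the dipole amplitude, following Refs.~\cite{BGH,HKS,IMTW} (see Ref.~\cite{PRV} for another recent dipole study). This treats all dipole sizes, but replaces the nucleus by a shockwave of zero thickness. The integral over $\xp$ then depends logarithmically on its upper limit. In Ref.~\cite{CGLS} this limit is $0.1$, where the coherence length is about $2$ fm.

Here we keep the phases, the rescatterings and the change of the dipole size together. The tools are known. We use the light-cone Schr\"odinger equation \cite{Zakharov}, which was applied to gluon dipoles and gluon shadowing in Refs.~\cite{KST,KRT}, and Migdal's average over trajectories \cite{Migdal}. Finite-width corrections to dijet production were studied in Ref.~\cite{ADR}. To our knowledge three results are new: (a) a positivity property which bounds the finite-length distribution by the shockwave one; (b) an explicit diffractive gluon distribution at all $\xp m_NL$, including the flux of a thick target; and (c) a total cross section in which the cut on $\xp$ is derived instead of imposed.

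Section~\ref{sec:upc} fixes the cross sections and the approximations. The gluon distribution is derived in Section~\ref{sec:pom} and integrated in Section~\ref{sec:res}. Section~\ref{sec:con} contains our conclusions.

\section{Coherent interactions in nucleus - nucleus collisions}
\label{sec:upc}

For identical nuclei of charge $Z$ and radius $R_A$, the equivalent photon approximation gives \cite{upc}
\begin{equation}
\sigma(AA\to A\otimes Q\bar QX\otimes A)=\frac{4Z^2\alpha_{em}}{\pi}\int\frac{d\omega}{\omega}
\Big[\eta K_0K_1-\frac{\eta^2}{2}(K_1^2-K_0^2)\Big]\sigma_{\gamma A}(W).
\end{equation}
Here $\otimes$ denotes a rapidity gap, $W^2=2\omega\sqrt{S_{NN}}$, and the Bessel functions have argument $\eta=2\omega R_A/\gamma_L$, with $\gamma_L$ the Lorentz factor of a beam. As in Ref.~\cite{GM}, photon-gluon fusion gives
\begin{align}
&\sigma_{\gamma A}(W)=\frac{\pi\alpha_{em}\alpha_se_Q^2}{2m_Q^2}\int_{4m_Q^2/W^2}^1d\rho\,H(\rho)\,xg^D(x),\qquad x=\frac{4m_Q^2}{\rho W^2},\label{fact}\\
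&H(\rho)=\Big(1+\rho-\frac{\rho^2}{2}\Big)\ln\frac{1+v}{1-v}-(1+\rho)v,\qquad v=\sqrt{1-\rho}.
\end{align}
The coherent diffractive gluon distribution $g^D$ is integrated over $\xp$ and the momentum transfer. Momentum fractions are defined per nucleon.

We work in the following framework. First, we consider direct photons, at lowest order in $\alpha_s$ and leading power in $Q_s^2/m_Q^2$, where $Q_s$ is the saturation scale. The Pomeron remnant $X$ is then one gluon, and exclusive pairs are a power correction. Second, the nucleus is large and consists of independent nucleons with density $n(b,z)$. We drop corrections of order $\xp$ but keep all powers of $\xp m_NL$. Third, an octet-octet dipole of size $r$ scatters on a nucleon with an imaginary, energy-independent amplitude. Its cross section has the form
\begin{equation}
\sigma_{gg}(r)=a\,r^2+\int_0^\infty\mu(d\alpha)\,(1-e^{-\alpha r^2}),\qquad a\ge0,\quad\mu\ge0,\label{class}
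\end{equation}
and behaves as $r^2$, up to logarithms, at small $r$.

The class (\ref{class}) contains the quadratic and the Golec-Biernat--W\"usthoff \cite{GBW} forms. It also contains $r^2\ln[e\,e_c+1/(r\Lambda)]$, the exponent used at $\xp\ge0.01$ in Ref.~\cite{CGLS}. Indeed,
\[
y\ln\Big(1+\frac1{\sqrt y}\Big)=\int_0^\infty\frac{dt}{\pi}\,\frac{y}{y+t}\arctan\frac1{\sqrt t},\qquad
\frac{y}{y+t}=\int_0^\infty d\alpha\,te^{-\alpha t}(1-e^{-\alpha y}).
\]

\section{The resolved Pomeron at arbitrary coherence length}
\label{sec:pom}

Let the remnant gluon have energy $E$ and transverse momentum $k$ in the rest frame of the nucleus. Define
\begin{equation}
s=\frac1{2E},\quad q=xm_N,\quad\epsilon^2=\frac qs,\quad
\kappa=\xp m_N=s(k^2+\epsilon^2),\quad\beta=\frac x{\xp}=\frac{\epsilon^2}{k^2+\epsilon^2}.
\end{equation}
The compact heavy pair acts as an adjoint Wilson line ${\cal W}$. With $z$ as light-cone time, the operator definition \cite{BS,HKS} reads
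\begin{equation}
xg^D=\frac1\pi\int d^2b\int\frac{dE\,d^2k}{2E(2\pi)^3}\sum
\Big|\int dz\,e^{iqz}\,\overline{\langle E,k|{\cal W}(\infty,z)F^{-i}(z,b)|0\rangle}\Big|^2.\label{op}
\end{equation}
The sum runs over $i$, polarizations and colors. The bar is the average over the nuclear field.

In the gauge $a^+=0$ the radiated field obeys $\partial^+a^-=-\nabla\cdot a$ and $2\partial^+D^-a^i=\nabla^2a^i$. Hence, both inside and outside the nucleus,
\[
F^{-i}=\frac1{\partial^+}\Big(\frac12\delta^{ij}\nabla^2-\nabla^i\nabla^j\Big)a^j .
\]
The background part of $F^{-i}$ averages to zero, since it is independent of the fields at later $z$. The average replaces the rescatterings of the gluon and the Wilson line by the absorptive potential $-iV$ \cite{Zakharov}, where $V(z,r)=n(b,z)\sigma_{gg}(r)/2$.

The amplitude in Eq.~(\ref{op}) is therefore the outgoing wave of a Schr\"odinger equation with Hamiltonian $sp^2-iV$ and source $2s\,e^{iqz}(p^ip^j-\delta^{ij}p^2/2)$. This source has angular momentum two. On radial functions $p^2=-\partial_r^2-\partial_r/r+4/r^2$, and momentum space is reached by the unitary transform $\hat f(k)=\int r\,dr\,J_2(kr)f(r)$. In vacuum the source carries the bound cloud
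\begin{equation}
\psi_\epsilon(r)=\epsilon^2K_2(\epsilon r),\qquad\hat\psi_\epsilon(k)=\frac{k^2}{k^2+\epsilon^2},\qquad\psi_0=\frac2{r^2},
\end{equation}
multiplied by the tensor $2k^ik^j/k^2-\delta^{ij}$, whose squared components sum to $2$. Writing the full radial wave as $e^{iqz}(\psi_\epsilon-\chi)$, we find
\begin{equation}
\partial_z\chi=-M\chi+V\psi_\epsilon,\qquad M=i(sp^2+q)+V,\label{eom}
\end{equation}
with $\chi=0$ in front of the nucleus. Let $G(k)$ be $\hat\chi$ at the exit. Summing over eight colors and using $|d\ln\xp|=(1-\beta)|d\ln E|$, we obtain
\begin{equation}
\frac{d\,xg^D}{d\ln\xp\,d^2b\,d^2k}=\frac{|G|^2}{\pi^4(1-\beta)},\qquad
xg^D=\frac1{\pi^4}\int d^2b\int_0^\infty\frac{ds}s\,\|\chi\|^2,\label{master}
\end{equation}
where $\|\chi\|^2=\int d^2k\,|G|^2$. Setting $s=0$ at fixed $k$ and $\epsilon$ gives
\begin{equation}
G_0=\epsilon^2\int r\,dr\,J_2(kr)K_2(\epsilon r)N(r),\qquad N=1-e^{-\int dz\,V}.
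\end{equation}
This is the shockwave result \cite{IMTW}. It agrees, including the normalization, with Eqs.~(30) and (31) of Ref.~\cite{CGLS}.

We now show that, for each $b$, $k$ and $\beta$, there is a probability distribution $P$ of a length $\xi\ge0$, independent of $\xp$, such that
\begin{equation}
G=G_0\int P(d\xi)\,e^{-i\xp m_N\xi}.\label{char}
\end{equation}

By Eq.~(\ref{class}), $e^{-V\Delta z}$ is a probability mixture of Gaussians $e^{-\alpha r^2}$. In momentum space it is thus one step of a random walk. Let $\tau$ be the depth measured backwards from the exit, and let ${\bf k}_\tau$, with azimuth $\varphi_\tau$, be the walk started at ${\bf k}$. Iterating Eq.~(\ref{eom}) over thin slices gives
\begin{equation}
G=\int_0^\infty d\tau\,n(\tau)\big\langle h(k_\tau)\,e^{2i(\varphi_\tau-\varphi_0)}e^{-i\kappa\xi_\tau}\big\rangle_{\rm walk},\qquad
\xi_\tau=\int_0^\tau d\tau'\,\frac{k_{\tau'}^2+\epsilon^2}{k^2+\epsilon^2},\label{walk}
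\end{equation}
where $h$ is the transform of $\sigma_{gg}\psi_\epsilon/2$. It is bounded for $\epsilon>0$. At fixed $k$ and $\beta$, Eq.~(\ref{walk}) is the Fourier transform in $\kappa$ of a finite measure in $\xi$. We must show that this measure is positive in spite of the azimuthal factor.

In our partial wave, multiplication by $e^{-\alpha r^2}$ has the kernel
\begin{equation}
\int r\,dr\,J_2(kr)J_2(k'r)e^{-\alpha r^2}=\frac1{2\alpha}e^{-(k^2+k'^2)/4\alpha}I_2\Big(\frac{kk'}{2\alpha}\Big)\ge0.\label{weber}
\end{equation}
The transform of $r^2\psi_\epsilon$ is also positive:
\[
\Big(-\partial_k^2-\frac1k\partial_k+\frac4{k^2}\Big)\frac{k^2}{k^2+\epsilon^2}=\frac{4k^2(k^2+3\epsilon^2)}{(k^2+\epsilon^2)^3}.
\]
Since $1-e^{-\alpha r^2}=\int_0^\alpha d\alpha'\,r^2e^{-\alpha'r^2}$, it follows that $h\ge0$.

Next replace $\xi_\tau$ by a Riemann sum, which depends only on the moduli of finitely many momenta. Write $e^{2i(\varphi_\tau-\varphi_0)}$ as a product over the steps and integrate over the azimuths. Each Gaussian step becomes the kernel (\ref{weber}), so every sequence of moduli has a nonnegative weight. The Riemann sums converge along each trajectory, so the limiting measure is positive. Its mass is the value at $\kappa=0$, namely $G_0$. This proves Eq.~(\ref{char}). The case $\beta=0$ follows by taking the limit. The proof also shows that adding matter on the entrance side can only increase the measure $G_0P$, because it only extends the range of $\tau$.

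If $\xi$ and $\xi'$ are drawn independently from $P$, then $|G|^2=G_0^2\langle\cos\kappa(\xi-\xi')\rangle_P$. Therefore
\begin{equation}
\big[1-(\xp m_N)^2\,{\rm Var}\,\xi\big]\,G_0^2\le|G|^2\le G_0^2.\label{bound}
\end{equation}
The hard cross section is positive, so the upper bound carries over to every heavy quark distribution produced by photon-gluon fusion. For a dilute target $\xi=\tau$, and Eq.~(\ref{char}) gives the usual longitudinal form factor. In a dense target $P$ depends on $k$ and $\beta$.

The problem can be solved explicitly for the quadratic cross section, $V=\hat q(z)r^2/4$. Let
\[
C''(\tau)=is\hat q(\tau)C(\tau),\qquad C(0)=1,\quad C'(0)=0,\qquad T(\tau)=\int_0^\tau\frac{d\tau'}{C^2}.
\]
The full wave is a sum of waves emitted at all depths, each starting as $isk^2d\tau$. Apart from the phase $e^{-iq\tau}$, such a wave keeps the form $isk^2d\tau\,De^{-Bk^2}$, with
\[
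\partial_zB=is-\hat qB^2,\qquad\partial_z\ln D=-3\hat qB .
\]
The solution is $B=isy/y'$ and $D=(y')^{-3}$, where $y''=is\hat qy$, with $y=0$ and $y'=1$ at emission. Constancy of the Wronskian gives $y'=C(\tau)$ and $y=C(\tau)T(\tau)$ at the exit. Subtracting the full wave from $\hat\psi_\epsilon=1-\beta$, we find
\begin{equation}
G=(1-\beta)\Big\{1-i\kappa\int_0^\infty\frac{d\tau}{C^3(\tau)}\,e^{-i\kappa[\beta\tau+(1-\beta)T(\tau)]}\Big\}.\label{exact}
\end{equation}
Equations (\ref{master}) and (\ref{exact}) determine the $\xp$ and $\beta$ dependence for any density profile. For a nucleus they replace the product of flux and gluon distribution used in Ref.~\cite{GM}.

\section{Results}
\label{sec:res}

We begin with a general cross section (\ref{class}) and a density which, at each $b$, consists of finitely many uniform layers. We show that Eq.~(\ref{master}) converges without a cut and that, for $x\to0$,
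\begin{align}
&\pi^4\frac{d\,xg^D}{d^2b}=\int d^2r\,\frac{4N^2}{r^4}\Big[\ln\frac{4x_c}{xr^2}-2\gamma_E+\frac16\Big]-\int d^2k\,G_0^2\ln k^2+o(1),\label{asym}\\
&\ln(m_Nx_c)=-\gamma_E-\big\langle\!\big\langle\ln|\xi-\xi'|\big\rangle\!\big\rangle.\label{xc}
\end{align}
Here $\gamma_E$ is Euler's constant, and $G_0$ and $P$ are taken at $\beta=0$. The double bracket averages over $P$ and then over $k$ with weight $G_0^2\,d^2k$.

Three estimates are needed. All use the fact that propagation with $M$ cannot increase the norm. The symbol $\lesssim$ omits constants, which depend on the target, and powers of logarithms.

First, a layer of length $L$ contributes $(1-e^{-LM})\phi$ to $\chi$, where $M\phi=V\psi_\epsilon$. Put $U=4s/r^2+V$. Since $p^2\ge4/r^2$,
\[
(\phi,U\phi)\le\sqrt2\,|(\phi,M\phi)|=\sqrt2\,|(\phi,V\psi_\epsilon)| .
\]
By the Cauchy--Schwarz inequality, the squared norm of the contribution is at most
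\[
\frac8{\inf U}\int d^2r\,\frac{V^2\psi_\epsilon^2}U .
\]
Define $r_s$ by $V(r_s)=s/r_s^2$. In the class (\ref{class}), $V$ increases and $V/r^2$ does not. Hence $U\ge V(r_s)$, $V^2/U\le V(r_s)r^2/r_s^2$, and $r_s\gtrsim s^{1/4}$ at large $s$. The original integral converges at $r=0$, and what remains is logarithmic because $\psi_\epsilon\le2/r^2$ and is cut off at $r\sim1/\epsilon$. At large $s$ we thus have
\begin{equation}
\|\chi\|^2\lesssim s^{-1/2}.\label{e1}
\end{equation}
At small $s$, $\|\chi\|\le\int dz\,\|V\psi_\epsilon\|\lesssim1/\epsilon=\sqrt{s/q}$. This proves convergence.

For the other two estimates, let $N_z=1-\exp(-\int^zV)$. The function $N_zf$ solves Eq.~(\ref{eom}) with source $Vf$, up to the term $i(sp^2+q)N_zf$. Take $f=\psi_\epsilon$, for which $|r^j\partial_r^jf|\lesssim r^{-2}$, and remove the disc $r<r_0$ smoothly. The disc costs $r_0$ in norm, and the extra term costs $s/r_0+q$. With $r_0=\sqrt s$,
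\begin{equation}
\|\chi-N\psi_\epsilon\|\lesssim\sqrt s+q\qquad(s\ {\rm small}).\label{e2}
\end{equation}
Next take $f=\psi_\epsilon-\psi_0$ and a fixed $r_0$. Now $|r^j\partial_r^jf|\lesssim\min(\epsilon^2,r^{-2})$, so $\|f\|\lesssim\epsilon$. Since $s\epsilon^2=q$,
\begin{equation}
\|\chi(s,q)-\chi(s,0)\|\lesssim\epsilon+q\qquad(\epsilon\ {\rm small}).\label{e3}
\end{equation}
Choosing $q\propto1/s$ here extends Eq.~(\ref{e1}) to $q=0$.

Now split the integral (\ref{master}) at $s_1\propto\sqrt q$. Below $s_1$, Eq.~(\ref{e2}) and the $1/\epsilon$ decay allow us to replace $\chi$ by $N\psi_\epsilon$. Above $s_1$ we may set $q=0$, using Eq.~(\ref{e3}) up to $s\propto1/q$ and Eq.~(\ref{e1}) beyond. All errors vanish as $q\to0$. Expanding
\[
\int_0^\infty dy\,y^{3+\delta}K_2^2(y)=\frac{2^{1+\delta}\,\Gamma(4+\delta/2)\,\Gamma^2(2+\delta/2)\,\Gamma(\delta/2)}{\Gamma(4+\delta)}
\]
about $\delta=0$, and using the cosine integral, we obtain
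\begin{align*}
&\int_0^{s_1}\frac{ds}s\,\psi_\epsilon^2=\frac4{r^4}\Big[\ln\frac{4s_1}{qr^2}-2\gamma_E+\frac16+o(1)\Big],\\
&\int_{s_1}^\infty\frac{ds}s\cos[sk^2(\xi-\xi')]=-\gamma_E-\ln(s_1k^2|\xi-\xi'|)+o(1).
\end{align*}
The dependence on $s_1$ cancels by Parseval's identity, and Eqs.~(\ref{asym}) and (\ref{xc}) follow. In a shockwave calculation with $\xp<x_0$, the second line would be $\ln[m_Nx_0/(s_1k^2)]$. Thus $x_c$ is the unique cut for which that calculation has the correct high energy limit.

From now on we take the quadratic cross section and uniform matter of length $L(b)$, with $Q_s^2=\hat qL$. At $\beta=0$ put $u=k^2/Q_s^2$ and $\lambda^2=i\kappa L/u$. Then $C=\cosh(\lambda\tau/L)$ inside the nucleus, and $C$ is linear in front of it. Two integrations by parts in Eq.~(\ref{exact}), with $dT=d\tau/C^2$, give
\begin{equation}
G=\frac1u\Big[\int_0^1dt\,\cosh(\lambda t)\,e^{-u\lambda\tanh\lambda t}-\frac{\sinh\lambda}\lambda\,e^{-u\lambda\coth\lambda}\Big],\qquad G_0=\frac{1-e^{-u}}u.\label{slab}
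\end{equation}
The distribution of $\xi/L$ depends only on $u$. Therefore $x_c=c_0/(m_NL)$, where $c_0$ is a pure number.

Both integrals in Eq.~(\ref{asym}) now have the same weight, in the variables $Q_s^2r^2/4$ and $u$ respectively. From
\[
\int_0^\infty du\,u^\delta G_0^2=\Gamma(\delta-1)(2^{1-\delta}-2)=2\ln2\,\Big[1+\delta\Big(1-\gamma_E-\frac{\ln2}2\Big)+\dots\Big]
\]
we find
\[
\frac{d\,xg^D}{d^2b}=\frac{2\ln2}{\pi^3}\,Q_s^2\Big[\ln\frac{2x_c}x-\frac{11}6+o(1)\Big].
\]
The moments of $H$ follow from $\int_0^1d\rho\,\rho^j\ln\frac{1+v}{1-v}=B(j+1,\frac12)/(j+1)$ and $\int_0^1d\rho\,\rho^jv=B(j+1,\frac32)$, with $B$ the Euler beta function:
\[
\int_0^1d\rho\,H=\frac{14}9,\qquad\int_0^1d\rho\,H\ln\rho=\frac{14}9\Big(2\ln2-\frac{43}{14}\Big).
\]
Equation (\ref{fact}) then becomes
\begin{equation}
\sigma_{\gamma A}=\frac{14\ln2}{9\pi^2}\,\frac{\alpha_{em}\alpha_se_Q^2}{m_Q^2}\int d^2b\,Q_s^2\Big[\ln\frac{2x_cW^2}{m_Q^2}-\frac{103}{21}+o(1)\Big].\label{total}
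\end{equation}
For a sphere $d^2b=\frac\pi2L\,dL$, with $L<2R_A$. Denoting the central saturation scale by $Q_0$, we arrive at
\begin{equation}
\boxed{\ \sigma_{\gamma A}=\frac{28\ln2}{27\pi}\,\frac{\alpha_{em}\alpha_se_Q^2}{m_Q^2}\,R_A^2Q_0^2
\Big[\ln\frac{c_0W^2}{m_Q^2\,m_NR_A}-\frac{32}7+o(1)\Big],\qquad2.1<c_0<4.\ }\label{final}
\end{equation}
It remains to prove the two bounds on $c_0$.

For the lower bound, expand Eq.~(\ref{slab}) to first order in $\kappa$ and compare with Eq.~(\ref{char}):
\[
G_0\frac{\langle\xi\rangle_P}L=\frac1{u^2}\Big[\frac u2-\frac16+e^{-u}\Big(\frac16-\frac u3\Big)\Big],\qquad
\int_0^\infty du\,G_0^2\,\frac{\langle\xi\rangle_P}L=\ln2-\frac1{12}.
\]
The integral is done term by term after inserting $u^\delta$. Among distributions with given second moment, the semicircle law maximizes $\langle\ln|Y-Y'|\rangle$ for two independent copies, with maximum $\frac12\ln\langle Y^2\rangle-\frac14$ \cite{HP}. Apply this to $Y=\pm\sqrt\xi$ with equally likely signs:
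\[
\langle\ln|\xi-\xi'|\rangle_P=2\langle\ln|Y-Y'|\rangle\le\ln\langle\xi\rangle_P-\frac12 .
\]
Jensen's inequality for the average over $u$ now gives
\begin{equation}
c_0\ge e^{1/2-\gamma_E}\,\frac{24\ln2}{12\ln2-1}>2.1.
\end{equation}

For the upper bound we compare with a half-space of the same density. There Eq.~(\ref{exact}) gives, at $\beta=0$,
\begin{equation}
G_\infty=1-\sqrt{i\kappa l}\int_0^1dy\,\sqrt{1-y^2}\,e^{-y\sqrt{i\kappa l}},\qquad l=\frac{k^2}{\hat q}=uL.\label{half}
\end{equation}
The corresponding measure has unit mass, and $(1-G_\infty)/(i\kappa)$ is the Laplace transform of its tail $\Sigma(\xi)$, the mass beyond $\xi$. The inverse transform of $e^{-a\sqrt p}/\sqrt p$ is $e^{-a^2/4\xi}/\sqrt{\pi\xi}$. With $\zeta=l/4\xi$ and $\Phi_a={}_1F_1(a;2;-\zeta)$, the tail and the density are therefore
\begin{equation}
\Sigma=\frac{\sqrt{\pi\zeta}}2\,\Phi_{1/2},\qquad f_\infty=-\frac{d\Sigma}{d\xi}=\frac{\sqrt\pi}l\,\zeta^{3/2}\,\Phi_{3/2}.\label{dens}
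\end{equation}
For $c,\zeta>0$, the function ${}_1F_1(a;c;\zeta)$ is log-concave in $a>0$ \cite{KS}. By Kummer's transformation, $\Phi_a=e^{-\zeta}{}_1F_1(2-a;2;\zeta)$ is log-concave for $0\le a<2$. Since $\Phi_0=1$, we have $\Phi_{3/2}\le\Phi_{1/2}^3$, that is, $f_\infty\le8\Sigma^3/(\pi l)$.

Let $w(\xi)=G_0P([0,\xi])$ for the finite target. As shown in Section~\ref{sec:pom}, its measure is dominated by that of the half-space. Hence $dw/d\xi\le f_\infty$ and $\Sigma\le1-w$, so $dw/d\xi\le8(1-w)^3/(\pi l)$. Integrating, with $w'=w(\xi')$,
\[
|\xi-\xi'|\ge\frac{\pi l}{16}\Big|\frac1{(1-w)^2}-\frac1{(1-w')^2}\Big|\ge\frac{\pi l}8\,\frac{|w-w'|}{[(1-w)(1-w')]^{3/2}}.
\]
The variables $w$ and $w'$ are independent and uniform on $[0,G_0]$. Thus
\begin{equation}
\Big\langle\ln\frac{|\xi-\xi'|}L\Big\rangle_P\ge\ln\frac\pi8-\frac32+\ln(1-e^{-u})+3\sum_{j\ge1}\frac{G_0^j}{j(j+1)}.\label{low}
\end{equation}

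To average over $u$, note that $G_0=\int_0^1dy\,e^{-uy}$, so that
\[
d_j\equiv\int_0^\infty du\,G_0^2e^{-ju}=\int_0^1\!\!\int_0^1\frac{dy\,dy'}{j+y+y'}.
\]
Because $y+y'-1$ is distributed symmetrically about zero, $(j+1)d_j$ decreases with $j$. Therefore
\[
-\int_0^\infty du\,G_0^2\ln(1-e^{-u})=\sum_{j\ge1}\frac{d_j}j\le2d_1=2\ln\frac{27}{16}.
\]
The moments $S_j=\int_0^\infty du\,G_0^j$ satisfy $S_3=\frac92\ln3-6\ln2$ and $S_4=\frac{88}3\ln2-18\ln3$. Also $S_j\ge2/j$, because $G_0\ge e^{-u/2}$. Hence
\[
\sum_{j\ge1}\frac{S_{j+2}}{j(j+1)}\ge\frac{S_3}2+\frac{S_4}6+\frac1{12}>0.5686 .
\]
Inserting these in Eqs.~(\ref{low}) and (\ref{xc}),
\begin{equation}
\ln c_0\le\frac32-\gamma_E+\ln\frac8\pi+\frac{2\ln(27/16)-3\times0.5686}{2\ln2}<1.383<\ln4 .
\end{equation}
This completes the proof of Eq.~(\ref{final}).

The half-space solution also gives the Pomeron flux of a thick target. For $\zeta=2y$ one has $\Phi_{3/2}=e^{-y}[I_0(y)-I_1(y)]$ and $y\Phi_{3/2}^2=\partial_y(ye^{-2y}I_0I_1)$. Hence $l\int d\xi\,f_\infty^2=\pi\int dy\,y\Phi_{3/2}^2=1/2$. Parseval's identity gives $\int_0^\infty d(\kappa l)\,|G_\infty|^2=\pi/2$. Since $d^2k=\pi\hat q\,dl$, we obtain at $\beta=0$
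\begin{equation}
\frac{d\,xg^D}{d\xp\,d^2b}=\frac{2\ln2}{\pi^3}\,\frac{\hat qL}{\xp}\quad({\rm shockwave}),\qquad
\frac{d\,xg^D}{d\xp\,d^2b}=\frac{\hat q}{2\pi^2m_N\xp^2}\quad({\rm half\mbox{-}space}).
\end{equation}
Multiplying the first expression by the squared form factor of a slab would instead give an envelope $\propto\xp^{-3}$. A form factor alone thus cannot describe the finite length of a dense target. Real nuclei lie between these two limits, where Eq.~(\ref{exact}) applies.

\begin{table}[h]
\begin{center}
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
 & $W$ & Shockwave & Shockwave & Finite length\\
 & & $\xp<0.01$ & $\xp<0.1$ & no cut\\
\hline\hline
{\bf Charm} & 500 GeV & 0.23 mb & 0.42 mb & 0.35 -- 0.41 mb\\
 & 800 GeV & 0.31 mb & 0.50 mb & 0.43 -- 0.49 mb\\
\hline
{\bf Bottom} & 800 GeV & 2.6 $\mu$b & 6.4 $\mu$b & 5.0 -- 6.1 $\mu$b\\
\hline\hline
\end{tabular}
\end{center}
\caption{Coherent $\gamma Pb\to Q\bar QX\,Pb$ cross sections from the asymptotic formulas (\ref{total}) and (\ref{final}). The ranges reflect only the bounds on $c_0$.}
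\label{tab}
\end{table}

Finally, Eq.~(\ref{final}) corresponds to a common cut $c_0e^{1/3}/(2m_NR_A)$ at all impact parameters. For lead, with $R_A=7.1$ fm, this lies between $0.043$ and $0.083$. In this model a shockwave calculation extended to $\xp=0.1$ therefore exceeds the whole coherent cross section at high energy. One stopped at $\xp=0.01$ misses about $1.5$ to $2.1$ units of the logarithm.

Table~\ref{tab} illustrates this for $Q_0^2=2$ GeV$^2$, $m_c=1.5$ GeV, $m_b=4.5$ GeV, and $\alpha_s=0.25$ for charm and $0.18$ for bottom. The entries are not precision predictions. They omit QCD evolution, resolved photons, the diffuse nuclear surface, the $o(1)$ terms, and corrections in $\xp$ and $Q_s^2/m_Q^2$. These effects can exceed the quoted ranges, especially for charm.

\section{Conclusions}
\label{sec:con}

We have extended the calculation of heavy quark production in $\gamma\pom$ interactions to a nucleus of finite length, with the dipole cross section as the only dynamical input. For every density profile and every cross section of the form (\ref{class}), the shockwave distribution is an upper bound. For the quadratic cross section the amplitude is given by Eq.~(\ref{exact}) at all coherence lengths, and the total cross section by Eq.~(\ref{final}) at high energy. The constant $c_0$ is fixed by Eqs.~(\ref{xc}) and (\ref{slab}); we have bounded it but have not evaluated it in closed form. The distribution (\ref{master}) is a lowest-order result. It can replace the shockwave gluon distribution at $\xp\gtrsim0.01$ in calculations such as Ref.~\cite{CGLS}, and it provides an initial condition for DGLAP evolution.

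\end{document}
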